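\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{df}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\pr}{\noindent{\em Proof: }}
\newcommand{\epr}{\hfill\rule{2mm}{3mm}\medskip}
\newcommand{\parc}{\mathbin{\bindnasrepma}}
\newcommand{\NN}{\mathcal{N}}

\begin{document}
\title{Games and Full Completeness without Uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abramsky and Jagadeesan showed that the proof nets of Multiplicative Linear Logic with MIX correspond to the uniform, history-free winning strategies. We remove the hypothesis of uniformity. When the atoms denote certain explicit finite games with three moves, {\em every} history-free winning strategy, for every sequent, comes from exactly one proof net. The number three is optimal. History-freeness cannot be removed as well, and we determine the logic obtained without it: a sequent has a winning strategy under all interpretations exactly when it has an {\em adaptive net}, whose links are chosen in response to Opponent. This logic is PSPACE-complete.
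\end{abstract}

\tableofcontents

\section{Introduction}

The Full Completeness Theorem of Abramsky and Jagadeesan~\cite{AJ94} places two conditions on winning strategies: they must be uniform, and they must be history-free. We determine what happens to the theorem when these conditions are dropped.

There are three reasons to ask.
\begin{itemize}
\item Uniformity is a property of a family of strategies indexed by all games. The theorem therefore gives a full functor into a category of variable types. It does not give one into a category of games.
\item In the original proof, it is uniformity that makes Player copy Opponent's moves. One would like copying to be forced by the need to win.
\item Games and arbitrary winning strategies also form a model of the logic. As far as we know, its valid sequents have not been identified.
\end{itemize}

\subsection{Overview of Results}

The games, connectives and strategies are those of~\cite{AJ94}, unchanged. An {\em interpretation} $\vec A$ assigns a game $A_k$ to each atom $\alpha_k$, and hence a game $\Gamma(\vec A)$ to each sequent $\Gamma$ of Multiplicative Linear Logic (MLL).

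\begin{theorem}\label{main}
There are games $U_1,U_2,\ldots$, each with three moves and finitely many positions, such that for every sequent $\Gamma$, denotation is a bijection from the cut-free proof nets of MLL+MIX on $\Gamma$ to the history-free winning strategies in $\Gamma(\vec U)$. No interpretation that gives some atom a game with fewer than three moves has this property.
\end{theorem}

Thus the category of proof nets embeds fully and faithfully in the category of finite games and history-free winning strategies. The theorem of~\cite{AJ94} follows, since a uniform family is determined by its component at $\vec U$. We also show that the proofs without MIX correspond to those strategies in which some play visits every literal.

The strongest statement one could hope for would drop history-freeness too. That statement is false under every interpretation, as the unprovable sequent $\vdash\alpha,\alpha^\perp,\alpha^\perp$ shows. Our second theorem gives the exact replacement for completeness. An {\em adaptive net} is a plan for adding axiom links one at a time, as Opponent demands them, without ever creating a switching cycle.

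\begin{theorem}\label{second}
There is an interpretation $\vec V$ such that the following are equivalent for every sequent $\Gamma$.
\begin{enumerate}
\item Player has a winning strategy in $\Gamma(\vec A)$ for every $\vec A$.
\item Player has a winning strategy in $\Gamma(\vec V)$.
\item $\Gamma$ has an adaptive net.
\end{enumerate}
Deciding these conditions is PSPACE-complete.
\end{theorem}

Theorem~\ref{second} concerns the existence of strategies; it does not assert a bijection. Since provability in MLL+MIX is in NP, it also measures how much history-freeness contributes.

Sections~\ref{logic} and~\ref{games} fix the syntax and the semantics. Theorem~\ref{main} is proved in Section~\ref{full}, and Theorem~\ref{second} in Section~\ref{beyond}. Earlier work is discussed in Section~\ref{related}.

\section{MLL+MIX}\label{logic}

Formulas are generated from the literals $\alpha_k,\alpha_k^\perp$ $(k\ge1)$ by $\otimes$ and $\parc$. As in~\cite{AJ94}, there are no units. A sequent $\Gamma$ is a non-empty list of formulas, which we identify with the par of its members.

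A {\em node} of $\Gamma$ is an occurrence of a subformula. A {\em leaf} is an occurrence of a literal, {\em positive} for $\alpha_k$ and {\em negative} for $\alpha_k^\perp$. The {\em ancestors} of a node are the nodes containing it, itself included. They are ordered by inclusion.

\subsection{Proof nets and partial nets}

A {\em link} is a pair of leaves with dual literals. A {\em linking} $\phi$ is a set of pairwise disjoint links; we write $\phi(i)$ for the partner of a linked leaf $i$. A {\em switching} selects one child of each par. Its {\em switching graph} is obtained from the formation tree by deleting the edge from each par to its unselected child, and adding the links.

A linking is a {\em partial net} if all its switching graphs are acyclic. It is a {\em proof structure} if all leaves are linked, and a {\em proof net} if it is both. The proof nets are exactly the linkings of cut-free proofs in MLL+MIX~\cite{FR94}. A proof net comes from a proof without MIX exactly when its switching graphs are connected~\cite{DR89}.

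\subsection{Shortest cycles}

The next lemma is a form of Retor\'e's chordless cycle criterion~\cite{Ret03}.

\begin{lemma}\label{cycle}
Suppose that $\phi$ is not a partial net. Then some cycle in a switching graph has links $\{i_1,j_1\},\ldots,\{i_r,j_r\}$ with the following property, where $i_{r+1}=i_1$. For each $t$, the least common ancestor $X_t$ of $j_t$ and $i_{t+1}$ is a tensor, and contains no other leaf of the cycle.
\end{lemma}
\pr Among the cycles of all switching graphs, let $Z$ have the fewest links. Removing its links leaves paths in the formation tree, from $j_t$ to $i_{t+1}$. Both child edges of $X_t$ are on $Z$, so $X_t$ is a tensor.

Suppose that $X_t$ contains another leaf of $Z$. The path descending from $X_t$ to that leaf must use an edge off $Z$. Let $N$ be the node at which it first does so, $N'$ its next node on $Z$, and $Q$ the segment between them. The parent edge of $N'$ is off $Z$, so $N'$ has two child edges on $Z$ and is a tensor. A child edge of $N$ is off $Z$, so its parent edge is on $Z$.

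Join $Q$ to the arc of $Z$ from $N$ to $N'$ that begins with this parent edge. The resulting cycle uses at most one child edge of each par, so it lies in a switching graph. The other arc contains a link, since otherwise it would form a cycle with $Q$ in the formation tree. So the new cycle has fewer links than $Z$, a contradiction. \epr

\section{The Game Semantics}\label{games}

\subsection{Games and strategies}

A game $A$ has a set of moves, each labelled $O$ (Opponent) or $P$ (Player). It has a non-empty, prefix-closed set of alternating sequences of moves, called {\em positions}, which either player may begin. Finally it has a set $W_A$ of infinite plays won by Player.

The game $A^\perp$ exchanges the labels and complements $W_A$. A position of $A\otimes B$ is an alternating interleaving of a position of $A$ with one of $B$, in which only Opponent switches component. Player wins an infinite play of $A\otimes B$ if he wins each infinite component. Par is the dual: only Player switches, and he must win some infinite component. The moves of $\Gamma(\vec A)$ are thus pairs $(i,x)$, where $i$ is a leaf and $x$ is a move of the game at $i$, called its {\em constituent}.

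A {\em strategy} is a non-empty, prefix-closed set of positions in which Opponent begins. It admits every legal move of Opponent and gives at most one answer to each. It is {\em winning} if it always has an answer and all its infinite plays are won by Player. A winning strategy is {\em history-free} if its answer is a function $f$ of Opponent's last move.

We use one result from~\cite{AJ94}.

\begin{proposition}[Soundness]\label{sound}
Let $\phi$ be a proof net on $\Gamma$. For every $\vec A$, the function $(i,x)\mapsto(\phi(i),x)$ induces a winning strategy $\sigma_\phi$ in $\Gamma(\vec A)$. This strategy is the denotation of $\phi$.
\end{proposition}

\subsection{Whose turn it is}

Fix a position $s$ of $\Gamma(\vec A)$. A node is {\em open} if $s$ has a move in it. An open node is {\em true} if its last move is Player's, and {\em false} otherwise. A node that is not open has no value.

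\begin{lemma}\label{turn}
The following hold, and so do their duals, obtained by exchanging the players, the connectives and the truth values.
\begin{enumerate}
\item An open par is true if and only if it has a true child.
\item An $O$-move in a leaf $i$ may follow $s$ if and only if three conditions hold: it is legal in the constituent; all open ancestors of $i$ are true; and, if $s\ne\epsilon$ and $i$ is not open, the least open ancestor of $i$ is a tensor.
\end{enumerate}
\end{lemma}
\pr Only Player switches in a par. So the child that does not hold the last move of the par is either unopened or false. This gives (1). In (2), truth of the open ancestors expresses alternation. The switching condition requires each open par containing $i$ to have its last move in the child containing $i$. By the first observation, this holds when that child is true. It fails when that child is unopened. \epr

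In particular, Opponent may always reply in the leaf where Player has just moved, provided that the constituent allows it.

\section{Full Completeness}\label{full}

The proof of Theorem~\ref{main} has three steps.
\begin{itemize}
\item We represent a history-free strategy by a directed graph on the leaves, and find a class of walks that Opponent can always follow.
\item We use these walks to break the graph into pairs of dual leaves, between which Player copies.
\item We show that the resulting proof structure is a proof net.
\end{itemize}

\subsection{Games with three moves}

\begin{df}
For $k\ge1$, the game $U_k$ has one $O$-move $a$ and two $P$-moves $b,c$. Its positions are the prefixes of
\[ babac,\qquad ca,\qquad\text{and}\qquad a\,y_1\,a\,y_2\cdots a\,y_{k+3}, \]
where $y_1\cdots y_{k+3}$ ranges over the non-constant words on $\{b,c\}$.
\end{df}

In a play beginning with $a$, the first $k+2\ge3$ choices between $b$ and $c$ are therefore unconstrained.

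Fix a history-free winning strategy $\sigma$ in $\Gamma(\vec U)$, induced by $f$. Every move of $U_k$ can begin a position, so $f$ is defined on all $O$-moves. Form a directed multigraph $D$ on the leaves, with one edge for each $O$-move: if $f(i,x)=(j,y)$, the edge goes from $i$ to $j$, with {\em input} $x$ and {\em output} $y$. A positive leaf has one outgoing edge, with input $a$, and can receive $b$ or $c$. A negative leaf has two outgoing edges, with inputs $b$ and $c$, and can receive only $a$.

A walk in $D$ spells a sequence of moves in which Opponent always replies in the leaf that Player has just entered. Call the walk {\em safe} if:
\begin{description}
\item[(w1)] it departs from each leaf at most three times;
\item[(w2)] if its starting leaf is negative, the inputs used there form either a prefix of $bbc$ or the word $c$;
\item[(w3)] no positive leaf other than the start receives $b,b,c$ as its first three outputs.
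\end{description}

\begin{lemma}\label{safe}
A safe walk does not enter a positive leaf other than its start three times. Nor does it return to a negative start after using the inputs $b,b,c$ there.
\end{lemma}
\pr We show by induction that the sequence spelt by the walk belongs to $\sigma$. Player's moves are legal because $\sigma$ is winning. For Opponent's moves we need only consult the constituent.
\begin{itemize}
\item At a positive start, or a negative leaf other than the start, the local play begins with $a$. By (w1) Opponent's moves there are among the first six, which are unconstrained.
\item At a negative start they are legal by (w2).
\item At any other positive leaf, Opponent faces $b$, $c$, $bab$ or $babac$. The last is excluded by (w3), and the others can be continued by $a$.
\end{itemize}
Now a positive leaf other than the start, on being entered for the third time, would carry $babac$, contrary to (w3). The second claim holds because $babac$ has no continuation. \epr

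\subsection{Winning strategies must copy}

\begin{lemma}\label{lasso}
Let $Z$ be a simple cycle of $D$ through a positive leaf $p$. Then no edge enters $Z$ from a leaf outside $Z$, the only positive leaf on $Z$ is $p$, and $Z$ is not a loop.
\end{lemma}
\pr If an edge enters $Z$ from outside, begin a walk with that edge. If $Z$ has a second positive leaf, begin a walk there. In either case, follow $Z$ until $p$ has been entered three times. Conditions (w1) and (w2) hold. So does (w3), since the second and third outputs received by a leaf arrive along the same edge of $Z$. This contradicts Lemma~\ref{safe}.

If $Z$ is a loop, then $f(p,a)=(p,y)$. Let $U_k$ be the game at $p$. Opponent plays $a$ there $k+3$ times, and the last answer is illegal because $y^{k+3}$ is constant. \epr

\begin{proposition}\label{links}
There is a proof structure $\phi$ such that $f(i,x)=(\phi(i),x)$ for all $O$-moves $(i,x)$.
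\end{proposition}
\pr Let $C$ be a strongly connected component of $D$ that no edge leaves. Every edge starting in $C$ lies on a simple cycle. A {\em tour} from a negative leaf of $C$ is a succession of three simple cycles from that leaf, with first inputs $b,b,c$. A tour satisfies (w1) and (w2), but by Lemma~\ref{safe} it is not safe. Hence
\begin{equation}\label{tour}
\text{in every tour, some positive leaf receives $b,b,c$.}
\end{equation}
In particular, $C$ contains a positive leaf $p$. Let $Z$ be a simple cycle through $p$. By Lemma~\ref{lasso}, $Z$ visits all of $C$, no edge enters $C$ from outside, $p$ is the only positive leaf of $C$, and its predecessor $n$ on $Z$ is negative.

Every edge into $p$ comes from $n$. Any other would close a simple cycle through $p$ that misses $n$, and the edge from $n$ would enter that cycle from outside.

Suppose that $C$ has a negative leaf $n'\ne n$. In a tour from $n'$ we may replace every edge into $p$ by the edge of $Z$ into $p$, since this changes inputs only at $n$. Then $p$ receives a constant word, contrary to~(\ref{tour}). So $C=\{p,n\}$ and $f(p,a)=(n,a)$. By~(\ref{tour}), all three cycles of a tour from $n$ pass through $p$, and
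\[ f(n,b)=(p,b),\qquad f(n,c)=(p,c). \]

Let the games at $p$ and $n$ be $U_k$ and $U_m^\perp$. Let Opponent open $p$ and always reply where Player has moved. If $k<m$, he can produce $(ab)^{k+3}$ at $n$, and Player cannot copy the last $b$. If $k>m$, he can produce $(ab)^{m+2}aca$ at $p$, and Player cannot copy the last $a$. So $k=m$, and $C$ is a link.

Every leaf can reach a component that no edge leaves. We have seen that no edge enters such a component. So these components partition the leaves. \epr

\subsection{The linking is a proof net}

The next argument uses the play by which~\cite{AJ94} refutes a cycle in a simple sequent. Lemma~\ref{cycle} lets us apply it directly to any sequent.

\begin{proposition}\label{acyclic}
The proof structure $\phi$ of Proposition~\ref{links} is a proof net.
\end{proposition}
\pr Otherwise take a cycle as in Lemma~\ref{cycle}. Opponent opens $i_1,\ldots,i_r$ in turn, and Player must answer in $j_1,\ldots,j_r$. Opponent's move in $i_{t+1}$, for $t<r$, is legal by Lemma~\ref{turn}: the least open ancestor is the tensor $X_t$, in which Player has just moved. Player's move in $j_r$ is illegal, since its least open ancestor is the tensor $X_r$. So $\sigma$ is not winning. \epr

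\subsection{Two moves do not suffice}

\begin{proposition}\label{two}
Let $\alpha$ denote a game $A$ with at most two moves. Then one of the unprovable sequents
\[ \vdash\alpha\qquad\quad\vdash\alpha^\perp\qquad\quad\vdash\alpha,\alpha\qquad\quad\vdash\alpha^\perp,\alpha^\perp \]
has a history-free winning strategy.
\end{proposition}
\pr If one of the players has no opening move, then $\{\epsilon\}$ wins $A$ or $A^\perp$. Otherwise $A$ has one $O$-move $a$, one $P$-move $b$, and two maximal plays, $abab\cdots$ of length $m$ and $baba\cdots$ of length $n$, where $1\le m,n\le\infty$. If either is won by the player who moves second, then Player wins $A$ or $A^\perp$ by always making his only move.

So suppose that both are won by the player who moves first. Replacing $A$ by $A^\perp$ if necessary, assume $n\le m$. In $A\parc A$, let Player answer each $a$ by $b$ in the other copy. After each answer, the two copies have equal length. If $n$ is finite, it is odd, and at length $n$ Opponent is stuck in the copy opened by Player. If $n$ is infinite, Player wins the infinite play in that copy. \epr

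\subsection{Main result}

\noindent{\em Proof of Theorem~\ref{main}: }
By Proposition~\ref{sound}, each proof net denotes a history-free winning strategy in $\Gamma(\vec U)$. By Propositions~\ref{links} and~\ref{acyclic}, all such strategies arise in this way. The net can be recovered from the strategy, because $\phi(i)$ is the leaf in which an opening move at $i$ is answered. The last assertion is Proposition~\ref{two}. \epr

To recover the theorem of~\cite{AJ94}, let $\{f_{\vec A}\}$ induce winning strategies and be natural with respect to embeddings. Then $f_{\vec U}$ copies along a proof net $\phi$. Let $(i,x)$ be an $O$-move of some $\Gamma(\vec A)$. Let $\vec B$ have only empty positions, with the single move $x$ at the atom of $i$ and no moves at other atoms. It embeds in both $\vec U$ and $\vec A$, and the two naturality squares give $f_{\vec A}(i,x)=(\phi(i),x)$.

The use of MIX can also be read off at $\vec U$. Call a strategy {\em exhaustive} if one of its positions has a move in every leaf.

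\begin{cor}\label{nomix}
The cut-free proof nets of MLL without MIX on $\Gamma$ are in bijection with the exhaustive, history-free winning strategies in $\Gamma(\vec U)$.
\end{cor}
\pr Suppose that $\Gamma$ has $t$ tensors and that a position of $\sigma_\phi$ visits every leaf. By Lemma~\ref{turn}, Opponent opens the first leaf and one further leaf for each tensor. He also opens exactly one end of each link. So there are $t+1$ links, $2t+2$ leaves, and hence $t+1$ pars. Each switching graph has as many edges as the formation tree. Being acyclic, it is connected.

Conversely, we show by induction on a cut-free proof without MIX that, for each member $F$ of its conclusion, $\sigma_\phi$ has a position that begins and ends in $F$ and has exactly two moves in each leaf. For an axiom, copy $ab$ or $ba$. The exchange and par rules only rename moves. For a tensor rule with premises $\vdash\Delta,A$ and $\vdash\Delta',B$, we may assume $F\in\Delta$ or $F=A\otimes B$. Take the position for $F$, respectively $A$, in the first premise. Immediately after one of its $P$-moves in $A$, insert the position for $B$ in the second premise. Only Opponent switches between $A$ and $B$, and only Player switches between members, so the result is a position of the required kind. \epr

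\section{Beyond history-free strategies}\label{beyond}

Player wins $\vdash\alpha,\alpha^\perp,\alpha^\perp$ under every interpretation. He waits for the opening move, chooses a dual leaf, and copies between the two. Opponent cannot reach the third leaf. We show that late choice of links accounts for all the valid sequents.

\subsection{Adaptive nets}

For a linking $\phi$, let $T_\phi$ be the set of ancestors of linked leaves.

\begin{df}
An unlinked leaf is {\em demanded} by $\phi$ if $\phi=\varnothing$ or its least ancestor in $T_\phi$ is a tensor. An {\em adaptive net} on $\Gamma$ is a set $\NN$ of partial nets such that
\begin{description}
\item[(n1)] $\varnothing\in\NN$;
\item[(n2)] if $\phi\in\NN$ demands $i$, then $\phi\cup\{\{i,j\}\}\in\NN$ for some $j$.
\end{description}
\end{df}

\begin{proposition}\label{adsound}
If $\Gamma$ has an adaptive net, then Player has a winning strategy in every $\Gamma(\vec A)$.
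\end{proposition}
\pr Player maintains a partial net $\phi\in\NN$ whose linked leaves are the open leaves. When Opponent opens a leaf, that leaf is demanded, by Lemma~\ref{turn}, and Player extends $\phi$ using (n2). He always answers by copying along $\phi$.

Let $\Gamma|\phi$ be $\Gamma$ with its unlinked leaves erased. Then $\phi$ is a proof net on $\Gamma|\phi$. The plays of $\Gamma(\vec A)$ confined to linked leaves are exactly the plays of $(\Gamma|\phi)(\vec A)$, with the same winners. As links are never changed, the play so far follows $\sigma_\phi$ in that game. So each answer is legal by Proposition~\ref{sound}. In an infinite play $\phi$ is eventually constant, and the same proposition shows that Player wins. \epr

\subsection{Undetermined games}

Let $V_k$ have the moves $\{O,P\}\times\omega$, labelled by the first coordinate, and let every alternating sequence be a position. The second coordinate is the {\em number} of the move. A move in a play of $\Gamma(\vec V)$ is {\em fresh} if its number has not occurred earlier in that play. Opponent {\em shadows} when he replies to each move by a fresh move in the same leaf. This is always legal.

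We choose the winning conditions by a diagonal argument of the kind used by Blass~\cite{Bla92}.

\begin{lemma}\label{diag}
The sets $W_{V_k}$ can be chosen with the following property. Let $\sigma$ be a winning strategy in any $\Gamma(\vec V)$, and let $s\in\sigma$ end with an $O$-move. Then $s$ extends to an infinite play of $\sigma$ in which Opponent shadows from $s$ onwards, and two dual leaves carry the same infinite sequence.
\end{lemma}
\pr Fix a family of $2^{\aleph_0}$ infinite subsets of $\omega$ with pairwise finite intersections. An infinite sequence $w$ of moves {\em blocks} a member $L$ if, for one of the two labels, the numbers of the moves of $w$ with that label form an infinite set that is contained in $L$ up to finitely many exceptions. Each $w$ blocks at most two members.

Consider the triples $(\Gamma,\sigma,s)$ in which $\sigma$ is a strategy that always answers and $s\in\sigma$ ends with an $O$-move. These do not depend on the winning conditions, and there are at most $2^{\aleph_0}$ of them. Well-order them so that each has fewer than $2^{\aleph_0}$ predecessors. We treat them in order, deciding the winner of finitely many sequences for each.

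At the stage for $(\Gamma,\sigma,s)$, choose $L$ not blocked by any sequence decided so far. Continue $s$ for ever, with Player following $\sigma$ and Opponent shadowing with numbers from $L$. Every infinite sequence carried by a leaf blocks $L$, so it is still undecided. If two dual leaves carry the same infinite sequence, do nothing. Otherwise we can, without conflict, declare each of these sequences lost for Player in its leaf. By induction on formulas, he then loses the whole play, so $\sigma$ will not be winning. Sequences left undecided at the end are decided arbitrarily. \epr

Determined games would not serve. If the part of $A$ in which Player begins is determined, then he wins either $A^\perp$ or $A\parc A$.

\subsection{Extracting the links}

Fix a winning strategy $\sigma$ in $\Gamma(\vec V)$. It need not copy at once: it may make idle moves, or try several partners for a leaf. We therefore group its moves.

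A {\em round from $i$ to $j$} begins with a fresh $O$-move in $i$ and continues with Opponent shadowing. It ends with a $P$-move in a leaf $j$ dual to $i$, at a point where $i$ and $j$ carry the same sequence, of length at least two. It {\em uses} the link $\{i,j\}$. A {\em run} is a position of $\sigma$, divided into rounds, such that the links used form a linking $\phi$, and
\begin{description}
\item[(r)] every open node outside $T_\phi$ is false, and is not the child of a tensor in $T_\phi$.
\end{description}

The {\em state} of a run is the assignment of truth values to its linked leaves. By (r) and Lemma~\ref{turn}, the value of a tensor in $T_\phi$ is the conjunction of the values of its children in $T_\phi$. For a par it is their disjunction. So the state determines all values on $T_\phi$.

A node is {\em active} if all its ancestors are true. A linked leaf is {\em available} if it is active. A demanded leaf is available if the run is empty or its least ancestor in $T_\phi$ is active. By (r) and Lemma~\ref{turn}, Opponent may move in any available leaf.

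\begin{lemma}\label{round}
Let $i$ be available after a run with linking $\phi$, and let $T$ consist of $T_\phi$ and the ancestors of $i$. A longer run can be obtained by adding one round, from $i$ to some $j$, such that:
\begin{enumerate}
\item if $i$ was linked, then $j=\phi(i)$; otherwise $j$ was unlinked, and its least ancestor in $T$ is a par;
\item afterwards $i$ is false, $j$ is active, and the other linked leaves keep their values;
\item a node of $T_\phi$ that was true and does not contain $i$ does not contain $j$.
\end{enumerate}
\end{lemma}
\pr Make a fresh $O$-move in $i$ and apply Lemma~\ref{diag}. We obtain an infinite play in which dual leaves $k,k'$ carry the same infinite sequence. Corresponding moves in $k$ and $k'$ belong to opposite players. All of Opponent's moves are fresh, so his is always the earlier of the two. It follows that $k$ and $k'$ carry equal sequences after each $P$-move in either of them.

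Say that Opponent opened $k$. Shadowing opens no leaf, so $k$ is linked or $k=i$.
\begin{itemize}
\item Suppose that $k$ is linked. The second moves of $k'$ and $\phi(k)$ are $O$-moves with the same number, so $k'=\phi(k)$ by freshness. These two leaves carried equal sequences at the end of the last round that used their link. The next move in either is therefore an $O$-move, and it is not a shadow reply within a round. So it is the move just made in $i$.
\item Suppose that $k=i$ is unlinked. Then $k'$ is opened after $i$, and so it is unlinked too.
\end{itemize}
Thus $\{k,k'\}=\{i,j\}$, where $j=\phi(i)$ or both leaves are unlinked. End the round when Player moves in $j$ for the second time during it.

After the first move of the round, (r) holds with $T$ in place of $T_\phi$. The moves between the first and the last come in pairs, a $P$-move and an $O$-move in one leaf. By Lemma~\ref{turn}, the open ancestors of that leaf are false before the pair, and all its ancestors are false after it. So the pair changes no existing value. The nodes it opens are false, and the largest of them is the child of a par. Hence (r) still holds for $T$ before the last move, and the values on $T$ are as they were after the first. This gives (2) and, by Lemma~\ref{turn} for the last move, (3).

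If $j$ was unlinked, its largest ancestor outside $T$ either is already open or is opened by the last move. In both cases its parent is a par, which gives (1). Finally, the ancestors of $j$ end up true, so none of them is a tensor with a false child. Thus (r) holds for the new linking. \epr

We use this lemma in two ways.

A {\em step} is a round at an active linked leaf $i$. Its effect on the state is to exchange the values of $i$ and $\phi(i)$. It makes $\phi(i)$ active, so this effect can be undone by another step.

An {\em extension} is a round from an available demanded leaf $i$ to some $j$, followed by the step at $j$. It leaves $i$ true, $j$ false, and the old linked leaves as they were. The new branch to $i$ adds a true conjunct to a tensor, unless the run was empty. The new branch to $j$ adds a false disjunct to a par. So, as long as $i$ is true and $j$ is false, they have no effect on the values of old nodes. Any sequence of steps that was possible before the extension is still possible after it.

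Call a run {\em regular} if it is built from the empty run by steps and extensions.

\begin{lemma}\label{reach}
After a regular run, each node of $T_\phi$ can be made active by steps.
\end{lemma}
\pr Steps preserve this property because they can be undone. After an extension by $\{i,j\}$, the old nodes are reached by the same steps as before. The leaf $i$ is active, and the step at $i$ makes $j$ active. \epr

\subsection{The extracted linkings are acyclic}

The play of Proposition~\ref{acyclic} is not available here, since Opponent learns a link only by opening it. We use Lemma~\ref{reach} instead.

\begin{proposition}\label{partial}
The linking of a regular run is a partial net.
\end{proposition}
\pr Call a switching {\em proper} for $\phi$ if every par in $T_\phi$ selects a child in $T_\phi$. A cycle in a switching graph lies within $T_\phi$, and survives when the switching is made proper. So it suffices to show that, for $\phi\ne\varnothing$, each proper switching graph restricts to a tree on $T_\phi$. We argue by induction on the number of links.

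Consider an extension of $\phi$ by $\{i,j\}$. Let $X'$ be the par given by Lemma~\ref{round}(1). If $\phi=\varnothing$, then $X'$ is the least common ancestor of $i$ and $j$, and the claim is clear. Otherwise let the tensor $X$ be the least ancestor of $i$ in $T_\phi$. If $X'\notin T_\phi$, the new nodes form a tree under each proper switching, attached to $X$ by one edge, and again the claim follows.

Suppose then that $X'\in T_\phi$, and let $Y$ be its child in $T_\phi$. Take a switching that is proper for the extended linking. Let $G$ be the tree on $T_\phi$ obtained from it by making $X'$ select $Y$. If the given switching selects $Y$, its graph is $G$ with a path attached at $X$. If not, its graph is $G$ with the edge $X'Y$ removed and a path from $X$ to $X'$ added. So we must prove that
\begin{equation}\label{side}
\text{$X$ is connected to $Y$ in $G$ without using the edge $X'Y$.}
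\end{equation}

After the extension, make $Y$ active by steps at old leaves, using Lemma~\ref{reach}. From then on, allow only steps at old leaves outside $Y$. By Lemma~\ref{round}(3), these steps also end outside $Y$, so $Y$ and $X'$ remain true. Let $R$ be the set of nodes of $T_\phi$, not contained in $Y$, that can be made active in this way. Let $E=T_\phi\setminus R$. Then $X'\in R$ and $Y\in E$.

Moreover $X\in E$. For suppose that $X\in R$. Then $X$ is not contained in $Y$, so $i$ lies outside $X'$. When $X$ is active, so is $i$. But the step at $i$ ends at $j$, inside the true node $X'$, contrary to Lemma~\ref{round}(3).

The set $R$ is closed under parents and under the links of $\phi$. If a tensor is in $R$, so are its children in $T_\phi$. Each par in $R$ other than $X'$ has a child in $R$, since an active par has an active child. Make all these pars select children in $R$. This turns $G$ into a graph $G'$, which is a tree by the induction hypothesis. The only edge of $G'$ between $R$ and $E$ is $X'Y$, so $E$ is connected in $G'$. But $G$ and $G'$ agree on $E$, which contains $X$ and $Y$ and does not contain $X'$. This proves~(\ref{side}). \epr

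The set $E$ plays the part of Girard's empire of $Y$~\cite{Gir87}.

\subsection{Complexity}

\begin{proposition}\label{pspace}
Deciding whether a sequent has an adaptive net is PSPACE-complete.
\end{proposition}
\pr An adaptive net exists exactly when Player wins the following finite game. Starting from $\varnothing$, Opponent names a demanded leaf and Player must link it, keeping a partial net. Player wins when no leaf is demanded. The game has linear length, and the switchings can be checked one at a time, so it is solvable in polynomial space.

For hardness we reduce from the PSPACE-complete problem of evaluating a quantified Boolean formula $\Phi=Q_1x_1\cdots Q_nx_n\,(C_1\wedge\cdots\wedge C_m)$, where the $C_j$ are clauses and $m\ge1$. We may assume that $Q_1=\forall$ and that every clause contains $x_1$: adding a new outermost universal variable to all clauses does not change the truth value.

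Take atoms $q_1,\ldots,q_{n+1}$, $c_1,\ldots,c_m$, and $r_\ell$ for each Boolean literal $\ell$. For $\ell\in\{x_t,\neg x_t\}$, put $B_\ell=r_\ell\otimes q_{t+1}$. The members of $\Gamma$ are:
\[
\begin{array}{ll}
q_t^\perp\otimes(B_{x_t}\parc B_{\neg x_t}) & \text{if $Q_t=\forall$ (stage $t$),}\\[2pt]
q_t^\perp\otimes B_{x_t}\ \text{ and }\ q_t^\perp\otimes B_{\neg x_t} & \text{if $Q_t=\exists$ (stage $t$),}\\[2pt]
q_{n+1}^\perp\otimes(c_1\parc\cdots\parc c_m), & \\[2pt]
c_j^\perp\otimes r_\ell & \text{for each $j$ and each $\ell\in C_j$,}\\[2pt]
r_\ell^\perp & \text{for each $\ell$,}
\end{array}
\]
together with one {\em lone} positive copy of each atom. Entering $B_\ell$ will mean that $\ell$ is assigned false.

Suppose that $\Phi$ is false. Opponent names the lone $q_1$. At stage $t$ a literal $\ell$ is selected: by Opponent's strategy for $\Phi$ if $Q_t=\forall$, and by Player's choice of partner for $q_t$ if $Q_t=\exists$. Opponent names the leaf $r_\ell$ of $B_\ell$, which uses up the only $r_\ell^\perp$, and then the leaf $q_{t+1}$ of $B_\ell$. After the last stage he names $c_j$ for a false clause $C_j$. Player must link it into some $c_j^\perp\otimes r_\ell$. Opponent names this $r_\ell$, which has no partner left.

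Suppose that $\Phi$ is true. Player will always choose a partner in another, so far untouched, member of $\Gamma$. The links then join the members into a tree, and no cycle arises. Members containing a negative leaf are entered through that leaf, except possibly the one where Opponent starts. So at most one negative leaf is ever named, and Player links it to its lone atom.

Within a member, the demands reach at most one $B_\ell$ or one $c_j$. Hence the play moves forward through the stages. Each atom $q_t$ or $c_j$ is named at most once, and the members containing its negation are then untouched. Player has to choose among these members at existential stages and at a clause.
\begin{itemize}
\item If Opponent starts at the lone $q_1$ or in stage 1, Player follows his winning strategy for $\Phi$, and at $c_j$ chooses a true literal $\ell\in C_j$.
\item Otherwise stage 1 is never touched. Player chooses arbitrarily at existential stages, and at $c_j$ chooses $\ell=x_1$.
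\end{itemize}
In both cases $B_\ell$ is never entered for the literal chosen at $c_j$. So each atom $r_\ell$ is named at most once, and $r_\ell^\perp$ is free when needed. \epr

\subsection{The logic of arbitrary strategies}

\noindent{\em Proof of Theorem~\ref{second}: }
Take $\vec V$ from Lemma~\ref{diag}. Clearly (1) implies (2), and (3) implies (1) by Proposition~\ref{adsound}. Given a winning strategy in $\Gamma(\vec V)$, let $\NN$ be the set of linkings of its regular runs. It contains $\varnothing$, and consists of partial nets by Proposition~\ref{partial}. A demanded leaf can be made available by Lemma~\ref{reach}, and then linked by an extension. So $\NN$ is an adaptive net, and (2) implies (3). The last assertion is Proposition~\ref{pspace}. \epr

A sequent is {\em binary} if each of its atoms occurs once positively and once negatively. For these sequents, completeness needs neither hypothesis on strategies.

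\begin{cor}
A binary sequent $\Gamma$ is provable in MLL+MIX if and only if Player has a winning strategy in $\Gamma(\vec V)$.
\end{cor}
\pr One direction is soundness. For the other, suppose that the unique proof structure on $\Gamma$ has a cycle, chosen as in Lemma~\ref{cycle}. The leaves $i_1,\ldots,i_r$ are demanded in turn, and their partners are forced. So $\Gamma$ has no adaptive net. \epr

\section{Related Work}\label{related}

\subsection{Full completeness for families}

Hyland and Ong~\cite{HO93} removed MIX from the theorem of~\cite{AJ94} by passing to fair games, while keeping uniform, history-free strategies. Loader~\cite{Loa94} uses uniformity along embeddings of totality spaces. Dinatural families are used in~\cite{BS96,Tan97,SS15}, and logical relations in~\cite{DHPP26}. For a recent definability result in a profunctorial model, see~\cite{TAH26}. Other game models are fully complete for larger fragments of Linear Logic~\cite{AM99,Mel05}. Our results concern only the multiplicatives, but they hold in the original category of games and need no families.

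\subsection{Full completeness without families}

The nearest precursor of Theorem~\ref{main} that we know is due to Hamano~\cite{Ham01}. He removes dinaturality from the Blute--Scott theorem for MLL+MIX, using $\mathbb{Z}$-invariant maps of topologized vector spaces. The hom-sets there are vector spaces, so they also contain linear combinations of denotations. Theorem~\ref{main} gives an exact bijection at finite objects.

Murawski and Ong~\cite{MO03} describe free symmetric monoidal closed categories by games, with conditions on strategies designed for that purpose. The idea of excluding disconnected proofs by a reachability condition, as in Corollary~\ref{nomix}, is present in their exhausting strategies and in fair games.

\subsection{History-sensitive strategies}

Blass~\cite{Bla92} used undetermined games to characterise the valid multiplicative formulas of his semantics as the instances of binary tautologies. Lemma~\ref{diag} adapts his method. His tensor differs from the one used here, and so does the answer: his characterisation lies in NP and uses a single linking. In~\cite{Bla94} he mentions uniformity without history-freeness as a possible notion of validity. The strategies of Proposition~\ref{adsound} do not depend on the interpretation, so in the present model that notion also yields exactly the sequents with adaptive nets.

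Pairing dual atoms in the course of play is a feature of Japaridze's system CL2~\cite{Jap06}, whose semantics has no switching condition. Churchill, Laird and McCusker~\cite{CLM13} obtain full completeness for history-sensitive strategies by enlarging the logic, to a polarized system with a sequoid connective. Theorem~\ref{second} keeps the language of MLL. It shows that the acyclicity criterion survives the loss of both hypotheses, and that what history-freeness adds is the requirement to choose all the links in advance.

\end{document}
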